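\documentclass[doublecol]{epl2}
\usepackage{amsmath,amssymb}
\newcommand{\sech}{\operatorname{sech}}

\title{Stability Threshold of a Moving Grey Soliton-Impurity Complex in Cigar-Shaped Bose-Einstein Condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{
A grey soliton in a cigar-shaped condensate can carry a localized impurity, and the known exact solutions of this kind have been reported to be stable throughout their range. We show that this is not so, and locate the threshold. For every moving complex with a nodeless impurity, at arbitrary masses and repulsive couplings, we determine the number of directions in which the energy decreases at fixed momentum and impurity norm. This gives a nonlinear stability criterion in terms of a single Jacobian, apart from one specified case which does not occur for the exact solutions. For these the threshold is obtained as an explicit series. They are stable at all nonzero speeds if and only if $(m_b/m_a)(g/\kappa-m_b/m_a)\le2$, where $g$ and $\kappa$ are the atom-atom and atom-impurity couplings. The results extend to dark-bright solitons of binary condensates.
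}

\begin{document}
\maketitle

The Hartree description of a foreign particle in a Bose fluid goes back to Gross \cite{Gross}. In one dimension it has self-localized states \cite{Sacha}, and Mari\c{s} proved that it has travelling waves exactly at subsonic speeds, forming global branches \cite{Maris}. Das, Gangopadhyay and Panigrahi found exact solutions in which the impurity rides in the dip of a grey soliton, and concluded from a Vakhitov-Kolokolov slope that all of them are stable \cite{Das}. For a classical point impurity, on the other hand, the dispersion is known to develop a swallowtail above a critical mass \cite{Schecter}.

When the impurity atoms also repel each other, these states become the dark-bright solitons of binary condensates \cite{Busch,Yan}. L\'opez-Mart\'inez recently constructed them variationally in the miscible regime, and noted that their orbital stability is open even for Gross's model \cite{Lopez}. Kowalczyk, Mederski and Miranda proved stability when the bright component vanishes, and asked which waves with a nonzero bright component are stable \cite{KMM}. The general framework for such questions is well established \cite{GSS,PK}, and for scalar dark solitons it leads to the momentum criterion \cite{Barashenkov,Lin,Chiron}. It requires the Morse index of the wave, however, and for a coupled system Sturm's theory does not supply this.

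Here we compute that index for every complex with a nodeless impurity. The main step is to compare the two components at equal values of the condensate density, which reduces the linearized problem to one scalar equation with a maximum principle. For the solutions of Ref.~\cite{Das} this equation is hypergeometric, and it gives the critical mass exactly. We state the two results first and then derive them.

We use units in which $\hbar$, the atomic mass $m_a$, the coupling $g$ and the background density equal one, and put $m=m_b/m_a$. With $\eta=1-|\psi|^2$, the condensate $\psi$ and the impurity $\phi$ obey
\begin{equation}\label{model}
\begin{aligned}
i\psi_t&=-\tfrac12\psi_{xx}+(\kappa|\phi|^2-\eta)\psi,\\
i\phi_t&=-\tfrac1{2m}\phi_{xx}+\kappa(\beta\kappa|\phi|^2-\eta)\phi .
\end{aligned}
\end{equation}
Here $\kappa>0$ and $\beta\ge0$. The model of Refs.~\cite{Gross,Das} is $\beta=0$, and $\beta>1$ is a miscible mixture. We write $\gamma=m\kappa$.

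While $\psi$ has no zero, we use the variables $Y=(\eta,v,\phi)\in H^1\times L^2\times H^1$, where $v=\partial_x\arg\psi$. The conserved quantities are $N=\int|\phi|^2$ and
\begin{equation*}
\begin{aligned}
P&=\int\big[-\eta v+\operatorname{Im}\bar\phi\phi_x\big],\\
E&=\int\Big[\frac{|\psi_x|^2}2+\frac{\eta^2}2+\frac{|\phi_x|^2}{2m}
-\kappa\eta|\phi|^2+\frac{\beta\kappa^2}2|\phi|^4\Big].
\end{aligned}
\end{equation*}
Global well-posedness in the energy space and these conservation laws are proved in Ref.~\cite{KMM} for $m=1$, by arguments that do not depend on $m$. A wave is \emph{stable} if all solutions starting sufficiently close to it in the above norm stay as close as desired for all time, up to translations and phase rotations. Otherwise it is \emph{unstable}.

By a \emph{complex} we mean a finite-energy solution
\begin{equation*}
\psi=\Psi(x-ut),\quad
\phi=\frac{f(x-ut)}{\sqrt\kappa}\,e^{imux-i(mu^2/2-\kappa\lambda)t},
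\end{equation*}
with $f>0$, binding energy $\kappa\lambda>0$, and $\rho=|\Psi|>0$. Current conservation gives $\operatorname{Im}\bar\Psi\Psi'=-u\eta$, so the last condition is automatic for $u\ne0$. With $n=f^2$ the profile equations are
\begin{equation}\label{profile}
\rho''=2\rho\,(n-U_\eta),\qquad f''=2\gamma(\lambda-\eta+\beta n)f,
\end{equation}
where $U(\eta)=\frac12\eta^2\,[1-u^2/(1-\eta)]$. We define the depth $a=\max\eta$, the impurity mass $M=mN$, and
\begin{equation*}
G=\int n=\kappa N,\qquad A=\int\frac{\eta^2}{1-\eta},\qquad \Pi=uA .
\end{equation*}
Then $\Pi$ is the momentum of the condensate, and $P=\Pi+Mu$.

\textbf{Result I.} \emph{Every complex belongs to a smooth two-parameter family with local coordinates $(u,a)$. Let}
\begin{equation}\label{Delta}
\Delta=\partial_uP\,\partial_aG-\partial_aP\,\partial_uG .
\end{equation}
\emph{If $\Delta<0$, the complex is unstable. If $\Delta>0$, it is stable, except possibly when}
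\begin{equation}\label{exc}
\partial_aG>0>\partial_a\lambda .
\end{equation}
\emph{The case (\ref{exc}) never occurs if $\gamma\ge1\ge\beta\gamma$, nor for any complex with $n$ proportional to $\eta$.}

Since $M$ is proportional to $G$,
\begin{equation}\label{DeltaM}
\Delta=\Delta_0+M\,\partial_aG,
\end{equation}
where $\Delta_0$ is (\ref{Delta}) with $\Pi$ in place of $P$. The profiles depend on $m$ and $\kappa$ only through $\gamma$, so $M=\gamma G/\kappa^2$ can be varied at a fixed profile. Every profile with $\partial_aG<0$ is therefore unstable for a sufficiently heavy impurity.

The exact solutions \cite{Das,Yan} have $n=c\eta$, where $0<c<1$ and $c(1-\beta\gamma)=1-\gamma$. With $g_0=1-c$ they read
\begin{equation}\label{exact}
\begin{gathered}
\Psi=i\sin\theta+\cos\theta\tanh kx,\quad k=\sqrt{g_0}\cos\theta,\\
u=\sqrt{g_0}\sin\theta,\quad a=\cos^2\theta,\quad \lambda=k^2/2\gamma .
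\end{gathered}
\end{equation}
By reflection we may take $0<\theta<\pi/2$. Put
\begin{equation*}
\chi=\frac{mc}\kappa,\qquad \nu=\frac c{g_0},\qquad \sigma=\sqrt{1+\nu\sec^2\theta},
\end{equation*}
and define $R=\sum_{j\ge0}w_j/e_j$, where
\begin{align*}
e_j&=(j+\sigma-1)(j+\sigma+\tfrac12)-(1-\gamma)/g_0,\\
w_j&=\sigma^2(2j+2\sigma-\tfrac12)\\
&\quad\times\frac{\Gamma(j+\sigma)^2\,\Gamma(j-\frac12)\,\Gamma(j+2\sigma-\frac12)}
{j!\;\Gamma(j+\sigma+\frac12)^2\,\Gamma(j+2\sigma+1)} .
\end{align*}
The terms decay as $j^{-5}$. One has $e_j>0$ for $j\ge1$. The number $e_0$ vanishes for at most one $\theta$, where (\ref{Theta}) below is understood as a limit.

\textbf{Result II.} \emph{The complex (\ref{exact}) is stable if $\chi\Theta<2$ and unstable if $\chi\Theta>2$, where}
\begin{equation}\label{Theta}
\Theta=\frac{4g_0+2\gamma R}{4g_0+(2\gamma+c\tan^2\theta)R}.
\end{equation}
\emph{One always has $\Theta<1$, and the complex is unstable whenever}
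\begin{equation}\label{suff}
\tfrac43\,\nu\tan^2\theta\le1-2/\chi .
\end{equation}
\emph{Hence the complexes (\ref{exact}) are stable for all $0<\theta<\pi/2$ if and only if $\chi\le2$.}

For $\beta=0$, restoring the units gives
\begin{equation*}
\chi=\frac{m_b}{m_a}\Big(\frac g\kappa-\frac{m_b}{m_a}\Big).
\end{equation*}
With equal masses, slow complexes are thus unstable as soon as $g>3\kappa$. For $g=4\kappa$, for instance, (\ref{suff}) covers $\tan^2\theta\le1/12$. Among the parameters used in Ref.~\cite{Das}, the interspecies scattering length $99a_0$ gives $\chi\approx1.1$, while $50a_0$ gives $\chi\approx3.2$. The slope used there does not involve the momentum of the impurity, which is what destabilizes the complex. For $m=1$, $\kappa>1$ and $\beta>1$, the range considered in the question of Ref.~\cite{KMM}, one has $\chi<1$, and all the moving waves (\ref{exact}) are stable.

We begin the derivation with the shape of a general complex. Primes denote $x$-derivatives. With $K=\int_{-\infty}^xn\eta'\,dx$, Eqs.~(\ref{profile}) give
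\begin{equation}\label{first}
\begin{aligned}
p&:=\tfrac12\rho'^2=U-K,\\
T&:=\tfrac1{2\gamma}f'^2=K+(\lambda-\eta)n+\tfrac12\beta n^2 .
\end{aligned}
\end{equation}
Since $f$ is not convex, there is a first point where $\eta=\lambda$. To its left $n'>0$, so at that point $K=\int n'(\lambda-\eta)>0$. Thus $U(\lambda)>0$, and $|u|<1$ (compare Ref.~\cite{Maris}). It follows that the profile decays exponentially and that $U_\eta\le0$ for $\eta\le0$. Hence $\rho$ has no maximum with $\rho\ge1$, and $0<\eta<1$.

Symmetry follows by moving planes \cite{BS}. In terms of $w=1-\rho$, Eqs.~(\ref{profile}) read $w''+F_1=0$ and $f''+F_2=0$, with $\partial_fF_1>0$ and $\partial_wF_2>0$. The Jacobian of $(F_1,F_2)$ at the origin is diagonal and negative. For $x>t$ let $\hat w=w(2t-x)-w(x)$, and define $\hat f$ likewise.

Beyond some fixed $X$, wherever $\hat w<0$, one has $\hat w''\le-b\hat w_-+\frac b2\hat f_-$. Here $b>0$ is a constant and the subscript denotes the negative part. The same holds with $w$ and $f$ exchanged. Multiplying by $\hat w_-$ and $\hat f_-$ and integrating, we see that both differences are nonnegative for all $x>t$ if they are so on $[t,\max(t,X)]$.

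Now lower $t$ from $X$ as long as both remain nonnegative. This stops at a finite value, because $w$ is not monotone. By the strong maximum principle and Hopf's lemma, the two differences either vanish identically or are positive with positive slopes at $x=t$. In the second case $t$ can be lowered further. So the profile is even about a point, which we take as the origin, and
\begin{equation*}
\eta',\,n'<0\quad(x>0),\qquad \eta''(0),\,n''(0)<0 .
\end{equation*}
The last two inequalities are Hopf's lemma for $\eta'$ and $n'$, applied to the derivative of (\ref{profile}). In particular $K$ is a smooth function of $\eta\in(0,a]$, with $K_\eta=n$ and $K_{\eta\eta}=n'/\eta'>0$.

The profile is a critical point of
\begin{equation}\label{Sr}
\int\Big[\frac{\rho'^2}2+\frac{f'^2}{2\gamma}+U+(\lambda-\eta)n+\frac\beta2n^2\Big].
\end{equation}
Let $Q$ be its second variation on pairs $(\delta\rho,\delta f)\in H^1\times H^1$. It is a coercive form plus a compact one. For $x>0$ write $\delta\eta=-\eta'\zeta$ and $\delta n=-n'\xi$. For variations with compact support in $x>0$, integration by parts gives
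\begin{equation}\label{pos}
Q=\int\big[2p\,\zeta'^2+2T\xi'^2+\eta'n'(\zeta-\xi)^2\big].
\end{equation}
By density, $Q\ge0$ on variations that vanish at $x=0$. By Fatou's lemma, $\zeta=\xi$ is constant on each half-line for a null vector. Thus $Q\ge0$ on odd variations, and the translation spans its kernel there. It remains to study even variations.

Consider a decaying solution, on $x>0$, of (\ref{profile}) linearized with parameter changes $\delta u$ and $\delta\lambda$. Let $h=\delta K-n\,\delta\eta$ be the change of $K$ at fixed $\eta$. Linearizing (\ref{first}) gives
\begin{equation}\label{lin}
\begin{gathered}
2p\,\zeta'=h-\delta U,\qquad 2T\xi'=-h-n\,\delta\lambda,\\
h'=\eta'n'(\zeta-\xi),
\end{gathered}
\end{equation}
where $\delta U=-u\,\delta u\,\eta^2/(1-\eta)$. Therefore
\begin{equation}\label{heq}
\Big(\frac{h'}{\eta'n'}\Big)'=\frac{h-\delta U}{2p}+\frac{h+n\,\delta\lambda}{2T},\qquad h(\infty)=0 .
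\end{equation}

When $\delta u=\delta\lambda=0$, the decaying solutions form a two-dimensional space. Their Wronskian with $(\rho',f')$ vanishes, so they satisfy
\begin{equation*}
\ell:=\rho''(0)\,\delta\rho(0)+\gamma^{-1}f''(0)\,\delta f(0)=0 .
\end{equation*}
(The first integral at the centre is used in a similar way by Lopes \cite{Lopes}.) Let $\Phi$ be a nonzero such solution with $\delta f'(0)=0$. If $\delta\rho(0)$ vanished, so would $\delta f(0)$. By (\ref{pos}), $\Phi$ would then be a multiple of $(\rho',f')$, contradicting $f''(0)\ne0$. We normalize $\Phi$ by $\delta\eta(0)=1$ and extend it evenly. Then $Q(\Phi,\cdot)$ is a multiple of the functional $\delta a=\delta\eta(0)$ on even variations. The key property of $\Phi$ is
\begin{equation}\label{key}
\delta n<0\ \text{everywhere, and hence}\ \ \delta G(\Phi)<0 .
\end{equation}

To prove it, note that $\zeta\sim1/(|\eta''(0)|x)$ near zero, so $h(0)<0$ by (\ref{lin}). Equation (\ref{heq}) excludes a positive maximum of $h$. Thus $h\le0$, and $h'/(\eta'n')$ is nonincreasing. If $h'\le0$ at some point, then $h(\infty)=0$ would force $h\equiv0$. So $h'>0$ and $h<0$, that is, $\zeta>\xi$ and $\zeta'<0$.

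The condition $\ell=0$ gives $\delta n(0)<0$. Suppose that $\delta n$ has a first zero $x_1$. Then $\zeta(x_1)>\xi(x_1)=0$, so $\delta\eta>0$ on $[0,x_1]$. On this interval
\begin{equation*}
(f\,\delta f'-f'\delta f)'=2\gamma n(\beta\,\delta n-\delta\eta)<0 ,
\end{equation*}
and the Wronskian vanishes at $x=0$. Hence $\delta f/f$ decreases from a negative value and cannot vanish at $x_1$. This proves (\ref{key}).

We can now construct the family. Suppose that an even variation $Z$ satisfies $Q(Z,\cdot)=-\delta\lambda\,\delta G(\cdot)$ and $\delta a(Z)=0$. Pairing with $\Phi$ and using (\ref{key}) gives $\delta\lambda=0$. Then $\ell=0$ shows that all the initial data of $Z$ at $x=0$ vanish, so $Z=0$.

Thus the system (\ref{profile}) with $\eta(0)=a$, for the unknowns $(1-\rho,f,\lambda)\in H^2_{\rm even}\times H^2_{\rm even}\times\mathbb R$, has an injective linearization of Fredholm index zero. The implicit function theorem gives a smooth family with coordinates $(u,a)$. Nearby $f$ remain positive, by continuity on bounded sets and by the maximum principle in the tails. The tangent vectors $Z_a$ and $Z_u$ obey
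\begin{equation}\label{tan}
\begin{aligned}
Q(Z_a,\cdot)&=-\partial_a\lambda\;\delta G,\\
Q(Z_u,\cdot)&=u\,\delta A-\partial_u\lambda\;\delta G .
\end{aligned}
\end{equation}
Moreover, every even $Z$ for which $Q(Z,\cdot)$ is a multiple of $\delta G$ is a multiple of $Z_a$.

Next we count the negative directions of $Q$ on even variations. The even function $Z_*=(\rho'(|x|),f'(|x|))$ satisfies $Q(Z_*,\cdot)=-2\ell$ and $Q(Z_*,Z_*)=0$. The index of $Q$ is therefore one plus its index on $\ker\ell$. This kernel is the $Q$-orthogonal sum of $\mathbb R\Phi$ and the variations vanishing at the origin, on which $Q\ge0$. Since $\delta a(\Phi)=\delta a(Z_a)=1$,
\begin{equation*}
Q(\Phi,\Phi)=Q(\Phi,Z_a)=-\partial_a\lambda\;\delta G(\Phi).
\end{equation*}
By (\ref{key}), the index of $Q$ is $1$ if $\partial_a\lambda\ge0$ and $2$ if $\partial_a\lambda<0$. If $\partial_a\lambda=0$, then $Z_a=\Phi$, and so $\partial_aG<0$.

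The phases enter as follows. The complex is a critical point of $S=E-uP+\Omega N$, with $\Omega=\kappa\lambda+mu^2/2$. Put $\tilde v=v+u\eta/(1-\eta)$, and write the variation of $\sqrt\kappa\,e^{-imux}\phi$ as $\delta f+if\alpha$. Then
\begin{equation*}
S''=Q+\int\big[(1-\eta)\,\delta\tilde v^2+\gamma^{-1}n\alpha'^2\big],
\end{equation*}
and, when $\delta N=0$,
\begin{equation*}
\delta P=u\,\delta A+\int\big[-\eta\,\delta\tilde v+\kappa^{-1}n\alpha'\big].
\end{equation*}
By the Cauchy-Schwarz inequality, the minimum of $S''-Q$ under the constraint $\delta P=0$ is $u^2\delta A^2/(A+M)$. It is attained for $\delta\tilde v\propto\eta/(1-\eta)$ and $\alpha\propto x$. Hence, modulo the two symmetries, $S''$ restricted to $\delta P=\delta N=0$ has the same index $\iota$ and the same nullity as
\begin{equation}\label{q}
q=Q+\frac{u^2\,\delta A^2}{A+M}
\end{equation}
on the even variations with $\delta G=0$.

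Assume $\Delta\ne0$, and suppose first that $\partial_aG\ne0$. Then $\ker\delta G$ is a $Q$-orthogonal complement of $Z_a$, and $Q$ is nondegenerate on it. Its index $\iota_G$ there is the index of $Q$, reduced by one if $Q(Z_a,Z_a)=-\partial_a\lambda\,\partial_aG$ is negative.

The vector $Z=Z_u-(\partial_uG/\partial_aG)Z_a$ lies in $\ker\delta G$ and satisfies $Q(Z,\cdot)=u\,\delta A$ on it. So $q$ is nondegenerate, and its rank-one term lowers the index by one exactly when
\begin{equation*}
1+\frac{u\,\delta A(Z)}{A+M}=\frac{\Delta}{(A+M)\,\partial_aG}
\end{equation*}
is negative. The outcome is:
\begin{center}
\begin{tabular}{l|c|c|c}
 &$\iota_G$&$\iota\ (\Delta>0)$&$\iota\ (\Delta<0)$\\ \hline
$\partial_aG<0$&1&0&1\\
$\partial_aG>0,\ \partial_a\lambda>0$&0&0&impossible\\
$\partial_aG>0,\ \partial_a\lambda<0$&2&2&1
\end{tabular}
\end{center}

Suppose now that $\partial_aG=0$. Then $\partial_a\lambda\neq0$, and $Z_a$ spans the kernel of $Q$ restricted to $\ker\delta G$. The index of this restriction is one less than that of $Q$. The symmetry of (\ref{tan}) gives $\partial_aP=-\partial_a\lambda\,\partial_uG$, so $\Delta=\partial_a\lambda\,(\partial_uG)^2$. Since $u\,\delta A(Z_a)=\partial_aP\ne0$, the rank-one term removes the kernel without changing the index. Again $\iota=0$ for $\Delta>0$ and $\iota=1$ for $\Delta<0$.

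We pass from the index to the dynamics by the method of Ref.~\cite{GSS}, in the hydrodynamic form used in Refs.~\cite{Lin,Chiron}. Let $Y_*$ be the complex, with momentum $P_*$ and norm $N_*$. The form $S''$ is coercive up to a compact term, because $|u|<1$ and $\lambda>0$. If $\iota=0$ and $q$ is nondegenerate, then for large $C$ the conserved quantity
\begin{equation*}
S-S(Y_*)+C\big[(P-P_*)^2+(N-N_*)^2\big]
\end{equation*}
is, near the orbit of $Y_*$, comparable to the squared distance from that orbit. This proves stability.

Let $\iota=1$, with $q$ nondegenerate. Equations (\ref{model}) have the form $Y_t=JE'(Y)$, where $J\Lambda=(\partial_x\Lambda_2,\partial_x\Lambda_1,-i\Lambda_3/2)$. The vectors $J\Lambda$ with $\Lambda\in C_c^\infty$ are dense. We can therefore choose $Y_-=J\Lambda$ with $\delta P(Y_-)=\delta N(Y_-)=0$ and $S''(Y_-,Y_-)<0$. Moving along a curve tangent to $Y_-$ gives data arbitrarily close to $Y_*$ with the same $P$ and $N$, and with $S=S(Y_*)-s_0$ for some $s_0>0$.

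Suppose that such a solution stays in a small tube around the orbit. After a shift $x_0(t)$ and a phase rotation $\vartheta(t)$, write it as $Y_*+\varepsilon$, with $\varepsilon$ orthogonal in $L^2$ to the two symmetry directions. Differentiating these conditions shows that $\dot x_0-u$ and $\dot\vartheta-\Omega$ are $O(\|\varepsilon\|)$. The linear constraints hold for $\varepsilon$ up to $O(\|\varepsilon\|^2)$. Since $\iota=1$, there are constants $b,C>0$ with
\begin{equation*}
-s_0\ge b\|\varepsilon\|^2-C\,S''(\varepsilon,Y_-)^2 .
\end{equation*}
The pairings of $\Lambda$ with the symmetry directions are $\pm\delta P(Y_-)$ and $\pm\delta N(Y_-)$, which vanish. Hence
\begin{equation*}
\frac d{dt}\langle\Lambda,\varepsilon\rangle=-S''(\varepsilon,Y_-)+O(\|\varepsilon\|^2).
\end{equation*}
In a small tube, the right side has a fixed sign and modulus at least a constant times $\sqrt{s_0}$. This contradicts the boundedness of $\langle\Lambda,\varepsilon\rangle$ and proves instability.

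To complete Result I we must exclude (\ref{exc}) in the two stated cases. Extend $K$ smoothly past $\eta=a$, and let $K^*(n)=n\eta-K$ be its Legendre transform. Splitting the term $-\eta n$ in (\ref{Sr}) gives
\begin{equation}\label{split}
Q=Q_1(\delta\eta)+Q_2(\delta n)+\int\frac{(\delta n-K_{\eta\eta}\delta\eta)^2}{K_{\eta\eta}} .
\end{equation}
Here $Q_1$ and $Q_2$ are the second variations of
\begin{equation*}
\int\Big[\frac{\rho'^2}2+U-K(\eta)\Big],\quad
\int\Big[\frac{n'^2}{8\gamma n}+\lambda n+\frac{\beta n^2}2-K^*(n)\Big],
\end{equation*}
and the profile is critical for each of them. It suffices to consider compactly supported variations. If $\delta a=0$, then $Q_1=\int2p\,\zeta'^2\ge0$.

For $Q_2$, keep $G$ fixed and use the mass coordinate $s=\int_{-\infty}^xn$. The second functional becomes
\begin{equation*}
\int_0^G\Big[\frac{n_s^2}{8\gamma}+\lambda+\frac{\beta n}2-\frac{K^*(n)}n\Big]ds ,
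\end{equation*}
and $(-K^*/n)_{nn}=(2KK_{\eta\eta}-K_\eta^2)/(n^3K_{\eta\eta})$. Thus $Q_2\ge0$ on $\delta G=0$, provided that
\begin{equation}\label{convex}
2KK_{\eta\eta}\ge K_\eta^2 .
\end{equation}
In that case $Q\ge0$ on a subspace of codimension one in $\ker\delta G$. Then $\iota_G\le1$, and the table excludes (\ref{exc}).

If $n=c\eta$, then (\ref{convex}) holds with equality. For the other case we use two consequences of (\ref{profile}):
\begin{align*}
\eta'''&=4(1-u^2-3\eta+2n)\eta'-4(1-\eta)n',\\
n'''&=4\gamma(2\lambda-2\eta+3\beta n)n'-4\gamma n\eta' .
\end{align*}
The function $W=\eta'n''-n'\eta''=\eta'^2(K_{\eta\eta})'$ vanishes at $x=0$ and at infinity. It satisfies $W'=4\eta'n'\,\Xi$, where
\begin{align*}
\Xi&=\gamma(2\lambda-2\eta+3\beta n)-\gamma n/K_{\eta\eta}\\
&\quad-1+u^2+3\eta-2n+(1-\eta)K_{\eta\eta},\\
\Xi'&=-3(\gamma-1)\eta'-3(1-\beta\gamma)n'
+\Big(\frac{\gamma n}{n'^2}+\frac{1-\eta}{\eta'^2}\Big)W .
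\end{align*}
Let $\gamma\ge1\ge\beta\gamma$. At a positive maximum of $W$ in $x>0$ we would have $\Xi=0$ and $\Xi'>0$, hence $W''>0$, which is impossible. So $W\le0$, which means $K_{\eta\eta\eta}\ge0$. The function $2KK_{\eta\eta}-K_\eta^2$ then vanishes at $\eta=0$ and has derivative $2KK_{\eta\eta\eta}\ge0$. This gives (\ref{convex}), and Result I is proved.

We turn to the exact solutions. Along (\ref{exact}),
\begin{equation*}
\Pi=\pi-2\theta-\sin2\theta,\qquad G=2c\sqrt{a/g_0}.
\end{equation*}
Thus $d\Pi/du=-M_0$ and $M=\chi M_0/2$, where $M_0=4\sqrt{a/g_0}$. In (\ref{split}), $K_{\eta\eta}=c$, and $Q_1$ is the form of a scalar grey soliton with coupling $g_0$. By Sturm's theory it is nondegenerate with index one on even functions.

Let $\eta_u$ be the derivative of $\eta$ along (\ref{exact}). It satisfies $Q_1(\eta_u,\cdot)=u\,\delta A$ and $u\,\delta A(\eta_u)=-(A+M_0)$. Therefore $Q_1+u^2\delta A^2/(A+M)$ is positive on $\ker\delta A$, and on the orthogonal vector $\eta_u$ it equals
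\begin{equation}\label{val}
(A+M_0)(M_0-M)/(A+M).
\end{equation}
Regard $M\ge0$ as a free parameter in (\ref{DeltaM}) and (\ref{q}). By (\ref{split}), $q$ is positive definite for $M\le M_0$. At $M=M_0$ this uses $\int\eta_u\ne0$, which is incompatible with $\delta n=c\eta_u$ and $\delta G=0$.

If $\Delta$ were zero, a nonzero tangent vector with $\delta G=\delta P=0$ would lie in the kernel of $q$, by (\ref{tan}). The index count thus gives $\Delta>0$ for $0\le M\le M_0$. In particular $\Delta_0>0$, and
\begin{equation}\label{DT}
\Delta=\Delta_0\Big(1-\frac{\Theta M}{M_0}\Big),\qquad
\Theta:=-M_0\frac{\delta u}{\delta\Pi}\Big|_{\delta G=0}<1 .
\end{equation}
Result I now gives stability for $\chi\Theta<2$ and instability for $\chi\Theta>2$.

For (\ref{suff}), test $q$ with $\delta\eta=\eta_u$ and $\delta n=0$. With $y=kx$ we have $\eta_u=-(2u/g_0)\sech^2y\,(1-y\tanh y)$. Using $|y|\sech y\le1$,
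\begin{equation*}
\int\sech^4y\,(1-y\tanh y)^2\,dy\le\tfrac43-\tfrac23+\tfrac23 ,
\end{equation*}
so $c\int\eta_u^2\le\frac43M_0\nu\tan^2\theta$. For $M>M_0$, (\ref{val}) is less than $-M_0(1-2/\chi)$. Hence $q$ takes a negative value under (\ref{suff}). But $q\ge0$ whenever $\Theta M\le M_0$, by the index count and continuity in $M$. So (\ref{suff}) implies $\chi\Theta>2$.

It remains to evaluate $\Theta$. Take any tangent vector to the two-parameter family, and set $z=\sech^2kx$ and $D=u\,\delta u+\gamma\,\delta\lambda$. Then
\begin{equation*}
2p=\frac{g_0a^3z^2(1-z)}{1-az},\qquad 2T=\frac{cg_0a^2}\gamma z(1-z),
\end{equation*}
and (\ref{heq}) becomes
\begin{multline*}
z^2(1-z)h_{zz}-z(1-\tfrac32z)h_z\\
-\big[\nu/a+(\gamma/g_0-\nu)z\big]h=\nu aDz^2 .
\end{multline*}
The function $h$ is smooth and even in $x$, hence smooth at $z=1$. The exponents at $z=0$ are $1\pm\sigma$ with $\sigma>1$, so $h$ and $zh_z$ are $O(z^2)$. Writing $h=\nu a\,z^{1+\sigma}H$, we obtain
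\begin{equation*}
z(1-z)H_{zz}+\big[1+2\sigma-(2\sigma+\tfrac12)z\big]H_z-e_0H=Dz^{-\sigma}.
\end{equation*}
The operator on the left has the Jacobi polynomials $\mathcal P_j=P_j^{(2\sigma,-3/2)}(1-2z)$ as eigenfunctions, with eigenvalues $-e_j$. It is symmetric for
\begin{equation*}
\langle H_1,H_2\rangle=\mathrm{f.p.}\!\int_0^1H_1H_2\,z^{2\sigma}(1-z)^{-3/2}dz .
\end{equation*}
The finite part of $\int_0^1F(1-z)^{-3/2}dz$ means $\int_0^1[F-F(1)](1-z)^{-3/2}dz-2F(1)$.

Rodrigues' formula \cite{Szego} shows that the $\mathcal P_j$ are orthogonal, and that
\begin{align*}
\langle z^{-\sigma},\mathcal P_j\rangle&=\frac{\sigma\,\Gamma(j+\sigma)\Gamma(j-\frac12)}{j!\;\Gamma(j+\sigma+\frac12)},\\
\langle\mathcal P_j,\mathcal P_j\rangle&=\frac{\Gamma(j+2\sigma+1)\Gamma(j-\frac12)}{(2j+2\sigma-\frac12)\,j!\;\Gamma(j+2\sigma-\frac12)} .
\end{align*}
Thus $\langle z^{-\sigma},\mathcal P_j\rangle^2/\langle\mathcal P_j,\mathcal P_j\rangle=w_j$.

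The expansion in the $\mathcal P_j$ is legitimate although the form is indefinite. Their derivatives are a complete orthogonal system for the positive weight $z^{2\sigma+1}(1-z)^{-1/2}$, and $H_z$ has a finite norm $\|H_z\|$ for this weight. So $H$ has an expansion converging in the norm $|H(1)|+\|H_z\|$. The bound $|H(z)-H(1)|\le C\|H_z\|z^{-\sigma}(1-z)^{3/4}$ shows that pairing with $z^{-\sigma}$ or $\mathcal P_j$ is continuous in this norm. For $e_0\ne0$ we conclude that
\begin{equation*}
\langle z^{-\sigma},H\rangle=-DR .
\end{equation*}

Now integrate $\delta G=-2\int_0^\infty n'\xi\,dx$ by parts. The function $n\xi$ is odd with at most a simple pole at $x=0$, so the boundary term has no finite part. By (\ref{lin}),
\begin{align*}
\delta G&=-\,\mathrm{f.p.}\!\int_0^\infty\frac nT\,(h+n\,\delta\lambda)\,dx\\
&=-\frac\gamma{g_0ak}\;\mathrm{f.p.}\!\int_0^1\frac{h/z+ca\,\delta\lambda}{(1-z)^{3/2}}\,dz
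=\frac{\gamma\nu}{g_0k}\,(DR+2g_0\,\delta\lambda).
\end{align*}
At fixed $G$, therefore,
\begin{equation}\label{rel1}
(2g_0+\gamma R)\,\delta\lambda=-Ru\,\delta u .
\end{equation}

A second relation comes from the symmetry of (\ref{tan}). For two tangent vectors $\delta$ and $\delta'$ it reads
\begin{equation*}
\delta u\,\delta'\Pi-\delta'u\,\delta\Pi=\delta\lambda\,\delta'G-\delta'\lambda\,\delta G .
\end{equation*}
Let $\delta'=d/da$ along (\ref{exact}), so that $\delta'u=-g_0/2u$, $\delta'\Pi=2k/u$ and $\delta'G=c/k$. For $\delta G=0$ this gives
\begin{equation}\label{rel2}
\delta\Pi+M_0\,\delta u=\frac{2uc}{g_0k}\,\delta\lambda .
\end{equation}
Eliminating $\delta\lambda$ between (\ref{rel1}) and (\ref{rel2}), we find
\begin{equation*}
(2g_0+\gamma R)\,\delta\Pi=-M_0\big(2g_0+\gamma R+\tfrac12cR\tan^2\theta\big)\delta u .
\end{equation*}
The bracket on the right cannot vanish. Otherwise $\delta\Pi\ne0$ would force both $2g_0+\gamma R=0$ and $R=0$. Together with (\ref{DT}) this is (\ref{Theta}). The case $e_0=0$ follows by continuity, and Result II is proved.

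To summarize, a moving grey soliton-impurity complex is unstable when the Jacobian $\Delta$ is negative. It is stable when $\Delta$ is positive, outside the case (\ref{exc}). For the exact solutions the threshold is $\chi\Theta=2$, and slow complexes are unstable whenever $\chi>2$, contrary to the conclusion of Ref.~\cite{Das}. We have not decided the marginal case $\Delta=0$. Nor have we decided the case (\ref{exc}) with $\Delta>0$, where the complex is a saddle of the constrained energy with two descending directions. Black solitons and excited impurity states lie outside our treatment. Since $\chi$ depends only on the mass ratio and the scattering lengths in a given trap, the threshold could be crossed by tuning the interspecies interaction.

\begin{thebibliography}{99}
\bibitem{Gross} E. P. Gross, Ann. Phys. (N.Y.) \textbf{19} (1962) 234.
\bibitem{Sacha} K. Sacha and E. Timmermans, Phys. Rev. A \textbf{73} (2006) 063604.
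\bibitem{Maris} M. Mari\c{s}, SIAM J. Math. Anal. \textbf{37} (2006) 1535.
\bibitem{Das} P. Das, S. Gangopadhyay and P. K. Panigrahi, \emph{Effect of an impurity on grey soliton dynamics in cigar-shaped Bose-Einstein condensate}, arXiv preprint (March 2010).
\bibitem{Schecter} M. Schecter, A. Kamenev, D. M. Gangardt and A. Lamacraft, Phys. Rev. Lett. \textbf{108} (2012) 207001.
\bibitem{Busch} Th. Busch and J. R. Anglin, Phys. Rev. Lett. \textbf{87} (2001) 010401.
\bibitem{Yan} D. Yan, F. Tsitoura, P. G. Kevrekidis and D. J. Frantzeskakis, Phys. Rev. A \textbf{91} (2015) 023619.
\bibitem{Lopez} S. L\'opez-Mart\'inez, \emph{Momentum-mass normalized dark-bright solitons to one dimensional Gross-Pitaevskii systems}, arXiv:2508.19216.
\bibitem{KMM} M. Kowalczyk, J. Mederski and I. Miranda, \emph{Global well-posedness and orbital stability of the Gross-Pitaevskii branch in a coupled defocusing Schr\"odinger system}, arXiv:2610.24261.
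\bibitem{GSS} M. Grillakis, J. Shatah and W. Strauss, J. Funct. Anal. \textbf{74} (1987) 160; \textbf{94} (1990) 308.
\bibitem{PK} D. E. Pelinovsky and Yu. S. Kivshar, Phys. Rev. E \textbf{62} (2000) 8668.
\bibitem{Barashenkov} I. V. Barashenkov, Phys. Rev. Lett. \textbf{77} (1996) 1193.
\bibitem{Lin} Z. Lin, Adv. Differential Equations \textbf{7} (2002) 897.
\bibitem{Chiron} D. Chiron, Anal. PDE \textbf{6} (2013) 1327.
\bibitem{BS} J. Busca and B. Sirakov, J. Differential Equations \textbf{163} (2000) 41.
\bibitem{Lopes} O. Lopes, \emph{Uniqueness of a positive symmetric solution to an ODE system}, Electron. J. Differential Equations (2009).
\bibitem{Szego} G. Szeg\H{o}, \emph{Orthogonal Polynomials} (American Mathematical Society, 1975), Chap.~IV.
\end{thebibliography}

\end{document}
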